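\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exa}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}

\def\IN{\mathbb N}\def\IZ{\mathbb Z}\def\IC{\mathbb C}\def\IR{\mathbb R}
\def\G{\mathcal G}\def\Q{\mathcal Q}\def\cH{\mathcal H}\def\cL{\mathcal L}
\def\K{\mathcal K}\def\cS{\mathcal S}
\def\Kt{K^{\mathrm{top}}}\def\ep{\varepsilon}\def\SL{\mathrm{SL}}

\title{Higher index theory for iterated FCE-by-FCE structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider extensions $(1\to N_n\to G_n\to Q_n\to1)_{n\in\IN}$ of finite groups with boundedly many generators, whose kernels and quotients admit fibred coarse embeddings (FCE) into Hilbert space. Deng, Guo, Wang and Yu proved the coarse Novikov conjecture for $\bigsqcup_nG_n$. We prove the maximal coarse Baum--Connes conjecture for this space, and for every space obtained from FCE spaces by iterated coarse fibrations. We also show that their theorem remains true for iterated extensions, assuming only that large balls embed uniformly, and that it is false for general FCE-by-FCE coarse fibrations of metric spaces.
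\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Higher indices of elliptic operators on non-compact manifolds are organized by the coarse assembly maps. For a metric space $X$ with bounded geometry these are
\[
\mu_{\max}:KX_*(X)\to K_*(C^*_{\max}(X)),\qquad \mu:KX_*(X)\to K_*(C^*(X)),
\]
from coarse $K$-homology to the $K$-theory of the maximal and the reduced Roe algebra. The \emph{coarse Novikov conjecture} for $X$ is the statement that $\mu$ is injective. The \emph{maximal coarse Baum--Connes conjecture} is the statement that $\mu_{\max}$ is bijective. Each of them obstructs uniformly positive scalar curvature on uniformly contractible manifolds.

Yu \cite{Yu00} proved that $\mu$ is bijective when $X$ coarsely embeds into Hilbert space. For expanders surjectivity can fail \cite{HLS}, and two recent preprints of OpenAI \cite{OAIa,OAIb} show that neither $\mu$ nor $\mu_{\max}$ is injective in general. Many expanders do admit a \emph{fibred coarse embedding} into Hilbert space. For such \emph{FCE spaces}, $\mu_{\max}$ is bijective by Chen, Wang and Yu \cite{CWY}, and $\mu$ is injective by Finn-Sell \cite{FS}.

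Neither kind of embeddability is preserved by extensions; see \cite{AT,GWZ}. Bijectivity of $\mu$ for extensions of coarsely embeddable spaces is due to Deng, Wang and Yu \cite{DWY} and to Deng and Guo \cite{DG}. Deng, Guo, Wang and Yu \cite{DGWY} proved the coarse Novikov conjecture for extensions of finite groups with an \emph{FCE-by-FCE} structure, and Guo, Luo and Wang \cite{GLW} proved it for finite products of FCE spaces. Guo, Wang and Zhang \cite{GWZ} proved that $\mu_{\max}$ is bijective for coarse fibrations whose base is FCE and whose fibres have property~A. They record surjectivity in the FCE-by-FCE case as unknown. Our first theorem settles this. It also computes the cokernel of $\mu$ in terms of the ghost ideal $I\subseteq C^*(G)$ and the ideal $\K$ of compact operators.

\begin{Thm}\label{thm:groups}
Let $(1\to N_n\to G_n\to Q_n\to1)_{n\in\IN}$ be extensions of finite groups, where $G_n$ has the word metric of a generating set of bounded size, $N_n$ the induced metric and $Q_n$ the quotient metric. Suppose that the coarse disjoint unions $N=\bigsqcup N_n$ and $Q=\bigsqcup Q_n$ are FCE. Then the maximal coarse Baum--Connes conjecture holds for $G=\bigsqcup G_n$, and there is an exact sequence
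\[
0\longrightarrow KX_*(G)\xrightarrow{\ \mu\ }K_*(C^*(G))\longrightarrow K_*(I/\K)\longrightarrow0 .
\]
\end{Thm}

The first assertion does not need groups. Call a space \emph{poly-FCE} if it is obtained from FCE spaces by iterated coarse fibrations (Definition~\ref{def:fib}). This class contains the spaces of Theorem~\ref{thm:groups} and of \cite{GWZ}, and all finite products of FCE spaces.

\begin{Thm}\label{thm:max}
The maximal coarse Baum--Connes conjecture holds for every poly-FCE space.
\end{Thm}

A fibred coarse embedding consists of local embeddings which agree up to isometry on overlaps. For the coarse Novikov conjecture the agreement is unnecessary. We call $X$ \emph{locally coarsely embeddable} (LCE) if balls of any given radius that lie far enough out embed into Hilbert space, with control functions independent of the radius. Equivalently, the limit spaces of $X$ in the sense of \cite{SW} embed with common control functions. For instance, $\bigsqcup_n\SL_3(\IZ/n)$ is LCE but not FCE. The word ``properly'' in the next theorem refers to a finiteness condition on the fibrations which is automatic for extensions of finite groups.

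\begin{Thm}\label{thm:nov}
The coarse Novikov conjecture holds for every properly poly-LCE space. In particular, it holds for every LCE space, and for $G=\bigsqcup G_n$ as above whenever $N$ and $Q$ are LCE.
\end{Thm}

For sequences of groups, no uniformity is needed either. The \emph{limit groups} of $(G_n)$ are its limit points in the space of marked groups; their relation to fibred coarse embeddings was studied in \cite{MS}. A box space has a single limit group, and in that case results like the following go back to \cite{GWY,OY,GTY}.

\begin{Thm}\label{thm:limit}
Let $(G_n)$ be finite groups with generating sets of bounded size, and let $G=\bigsqcup G_n$.
\begin{enumerate}
\item If every limit group satisfies the maximal Baum--Connes conjecture with coefficients, then the maximal coarse Baum--Connes conjecture holds for $G$.
\item If the reduced Baum--Connes assembly map with arbitrary coefficients is injective for every limit group, then the coarse Novikov conjecture holds for $G$.
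\end{enumerate}
\end{Thm}

In view of Theorem~\ref{thm:max}, one would expect the theorem of \cite{DGWY} to hold for all FCE-by-FCE coarse fibrations. It does not.

\begin{Thm}\label{thm:counter}
There are coarse disjoint unions $X,Y,Z$ of finite graphs of bounded degree and a surjective coarse map $p:X\to Y$ with the following properties.
\begin{enumerate}
\item $Y$ coarsely embeds into Hilbert space and $Z$ is FCE. The fibres $p^{-1}(y)$ coarsely embed into $Z$ uniformly in $y$, and for each $S$ the inclusions $p^{-1}(y)\subseteq p^{-1}(B(y,S))$ are uniform coarse equivalences.
\item Every limit space of $X$ is quasi-isometric to a tree, a plane or a half-plane.
\item For $X$, the map $\mu_{\max}$ is bijective, but the kernel of $\mu$ has an element of infinite order.
\end{enumerate}
\end{Thm}

Thus Theorem~\ref{thm:nov} fails if one drops either properness or the common control functions. The mechanism that kills the index in this example is the one of \cite{OAIa}. What we add is a choice of graphs for which (1) and (2) hold and $\mu_{\max}$ is bijective. Also, FCE cannot be replaced by LCE in Theorem~\ref{thm:max}, since $\mu_{\max}$ is not surjective for box spaces of groups with property~(T) \cite{WY}. We do not decide whether the coarse Novikov conjecture holds for \emph{every} sequence of finite groups; see Remark~\ref{rem:open}.

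The proofs use the coarse groupoid of Skandalis, Tu and Yu \cite{STY}. Following Meyer and Nest \cite{MN} and B\"onicke and Proietti \cite{BP}, we replace bijectivity of assembly by a vanishing statement for crossed products. This statement passes through an arbitrary homomorphism of groupoids by a skew product argument, modelled on the extension theorems of \cite{CE,Oy} (see also \cite{BM,DG}). For injectivity we let the groupoid act on a bundle of compact convex sets, an idea of Higson \cite{Hig} that was developed in \cite{STY,Bon}. In our case the convex sets consist of all embeddings of the limit spaces with given control.

Section~\ref{sec:prelim} contains the definitions and the results we quote. Section~\ref{sec:acyclic} introduces the vanishing properties and verifies them for FCE and LCE spaces. In Section~\ref{sec:fib} we prove that they pass through fibrations, and in Section~\ref{sec:proofs} we deduce Theorems~\ref{thm:groups}--\ref{thm:limit}. The counterexample is constructed in Section~\ref{sec:counter}.

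\section{Preliminaries on the coarse Baum--Connes conjecture}\label{sec:prelim}

A \emph{space} is a countable metric space with bounded geometry. After replacing $d$ by $\lceil d\rceil$, we assume that all distances are integers. Let $\IC[X]$ be the $*$-algebra of bounded $X\times X$ matrices of compact operators with finite propagation. Its completion on $\ell^2(X)\otimes\ell^2(\IN)$ is $C^*(X)$, and its enveloping $C^*$-algebra is $C^*_{\max}(X)$. The ghost ideal $I\subseteq C^*(X)$ consists of the operators whose entries tend to zero at infinity. Finally, $KX_*(X)=\lim_dK_*(P_d(X))$ is the limit of the locally finite $K$-homology groups of the Rips complexes.

\subsection{Embeddings and coarse fibrations}

\emph{Control functions} are non-decreasing functions $\rho_\pm:[0,\infty)\to[0,\infty)$ tending to infinity. A map $f$ has \emph{control} $\rho_\pm$ if
\[
\rho_-(d(x,x'))\le d(f(x),f(x'))\le\rho_+(d(x,x'))\quad\text{for all }x,x'.
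\]
It is \emph{bornologous} if the upper bound holds for some $\rho_+$.

\begin{Def}
A space $X$ is \emph{LCE} if there are control functions $\rho_\pm$ with the following property. For every $R$ there is a finite set $K\subseteq X$ such that each $F\subseteq X\setminus K$ of diameter at most $R$ has a map $f_F$ into Hilbert space $H$ with control $\rho_\pm$.

It is \emph{FCE} \cite{CWY} if, moreover, there are a field of Hilbert spaces $(H_x)_{x\in X}$ and a section $s$ such that, for each $R$, one can take $f_F(x)=t_F(x)s(x)$. Here the $t_F(x):H_x\to H$ are affine isometries, and $t_F(x)t_{F'}(x)^{-1}$ is independent of $x\in F\cap F'$.
\end{Def}

Coarsely embeddable spaces are FCE. So are coarse disjoint unions of finite connected graphs of bounded degree whose girth tends to infinity \cite{CWY}.

For a bornologous map $p:X\to Y$ and $S\in\IN$, put
\[
X_S=\{(x,y)\in X\times Y: d(p(x),y)\le S\}=\bigsqcup_{y\in Y}p^{-1}(B(y,S)).
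\]
Each piece carries the metric of $X$, and different pieces are at infinite distance. Infinite distances will occur only in auxiliary spaces of this kind.

\begin{Def}\label{def:fib}
A \emph{coarse fibration} of $X$ with base $Y$ and model fibres $(Z_S)_{S\in\IN}$ consists of a bornologous map $p:X\to Y$ and maps $f_S:X_S\to Z_S$ such that, for each $S$, the restrictions of $f_S$ to the pieces of $X_S$ have common control functions. It is \emph{proper} if $p$ and all $f_S$ are finite-to-one.

The \emph{poly-FCE} spaces form the smallest class which contains the FCE spaces, and which contains $X$ whenever it contains the base and the model fibres of a coarse fibration of $X$. Using proper fibrations only, we obtain the \emph{properly poly-FCE} spaces. Starting from LCE spaces instead, we obtain the \emph{properly poly-LCE} spaces.
\end{Def}

\begin{Exa}\label{ex:groups}
For extensions as in Theorem~\ref{thm:groups}, the quotient map $p:G\to Q$ is a proper coarse fibration with $Z_S=N$. Indeed, for all but finitely many $q$ the ball $B(q,S)$ lies in a single $Q_n$, and then $p^{-1}(B(q,S))$ is the $S$-neighbourhood of a coset $g_qN_n$. Send $(x,q)$ to $g_q^{-1}x'\in N_n$, where $x'$ is a nearest point of the coset. This changes distances by at most $2S$. The finitely many remaining pieces are finite, and we send them to a point. The resulting map $f_S$ is finite-to-one because the groups are finite. Only left invariance of the metric was used, so the construction can be iterated along subnormal series of bounded length.
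\end{Exa}

\begin{Exa}
A projection $Y\times Z\to Y$ is a coarse fibration with model fibre $Z$, so finite products of FCE spaces are poly-FCE. The A-by-FCE fibrations of \cite{GWZ} are also covered. Their fibres embed uniformly into Hilbert space, so attaching them at distinct points of the ray $\IN$ gives a coarsely embeddable model fibre.
\end{Exa}

\subsection{Assembly maps for ample groupoids}

Let $\G$ be a Hausdorff \'etale groupoid with unit space $\G^0$, range and source maps $r,s$, and range fibres $\G^x$. Throughout, $\ep$ stands for either $\max$ or $\mathrm r$, and $\mu_\ep:\Kt_*(\G;A)\to K_*(A\rtimes_\ep\G)$ is the assembly map of a $\G$-algebra $A$. We write $A_U$ for the part of $A$ over $U\subseteq\G^0$ and $A_x$ for its fibre at $x$. Tensor products of $\G$-algebras are maximal and balanced over the unit space. If $M$ is a $\G$-space, then a $\G\ltimes M$-algebra is also a $\G$-algebra, with the same crossed products.

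We use the following standard facts freely. Maximal crossed products and tensor products are exact and commute with inductive limits. Reduced crossed products commute with increasing unions. Restriction to a clopen set of units gives a corner of either crossed product, and this corner is full if the set meets every orbit.

A groupoid with compact unit space is \emph{a-T-menable} if it has a continuous proper function $\psi\ge0$ such that $(g,h)\mapsto\psi(g^{-1}h)$ is a kernel of conditionally negative type on every range fibre. Such kernels are by convention symmetric and zero on the diagonal. We quote four results.

\begin{Thm}\label{thm:quoted}
Let $\G$ be a second countable Hausdorff \'etale groupoid with compact unit space, and let all coefficient algebras be separable.
\begin{itemize}
\item[(a)] \textup{(\cite{Tu99})} If $\G$ is a-T-menable, then $\mu_{\max}$ and $\mu_{\mathrm r}$ are bijective for all coefficients.
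\item[(b)] \textup{(\cite[Section 4]{STY}, \cite{BD})} If $M$ is a compact metrizable $\G$-space and $A$ is a $\G\ltimes M$-algebra, then the assembly maps of $\G$ and of $\G\ltimes M$ with coefficients in $A$ are naturally identified.
\item[(c)] \textup{(\cite[Section 7]{Bon})} If $\G$ is ample and $K_*(A_{\cH^0}\rtimes\cH)=0$ for every compact open subgroupoid $\cH$, then $\Kt_*(\G;A)=0$.
\item[(d)] \textup{(\cite[Section 3]{BP})} Every $A$ lies in a unique exact triangle $P(A)\to A\to D(A)$ of $KK^\G$ such that $P(A)$ belongs to the localizing subcategory generated by the proper algebras and $D(A)$ is $KK$-equivalent to zero over every proper open subgroupoid. The induced map $K_*(P(A)\rtimes_{\mathrm r}\G)\to K_*(A\rtimes_{\mathrm r}\G)$ is the assembly map.
\end{itemize}
\end{Thm}

Coarse groupoids are not second countable. We deal with this as in \cite[Lemma 3.3]{STY}. Call $\G$ \emph{admissible} if it is $\sigma$-compact, Hausdorff, ample and principal, and $\G^0$ is compact. Choose a countable family $\cS$ of compact open bisections which covers $\G$, contains $\G^0$, and is closed under products, inverses, intersections and differences. Since $\G$ is principal, we can also arrange that every non-unit lies in some $V\in\cS$ with $r(V)\cap s(V)=\emptyset$. Identify two arrows if they lie in the same members of $\cS$. The quotient $\G'$ is a second countable admissible groupoid, it acts on $\G^0$, and $\G=\G'\ltimes\G^0$. We call $\G'$ a \emph{model} of $\G$.

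For an arbitrary $\G$-algebra $A$, the assembly map is the limit of the assembly maps of $\G'$ over the separable $\G'$-subalgebras of $A$. Any two families $\cS$ lie in a third, so by (b) this does not depend on the model. Passing to the limit in the same way shows that (b) also holds for the restriction of $\G$ to a closed invariant set, and for a free action of a countable group on a compact totally disconnected space.

\begin{Def}
A $C(\Omega)$-algebra $A$, with $\Omega$ compact and totally disconnected, is \emph{null} if $K_*(A_U)=0$ for every clopen set $U\subseteq\Omega$.
\end{Def}

This is equivalent to $K_*(A_x)=0$ for all $x\in\Omega$. One direction holds because $A_x=\lim_{U\ni x}A_U$. Conversely, if the fibres have trivial $K$-theory, then any class in $K_*(A_U)$ vanishes near each point, and hence on each member of a finite clopen partition of $U$.

\begin{Lem}\label{lem:dirac}
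Let $\G$ be admissible with model $\G'$. There is a $\G'$-algebra $D$ such that, for every $\G$-algebra $A$, the $\G$-algebra $D\otimes A$ is null and there is an exact sequence
\[
K_{*+1}((D\otimes A)\rtimes_\ep\G)\to\Kt_*(\G;A)\xrightarrow{\mu_\ep}K_*(A\rtimes_\ep\G)\to K_*((D\otimes A)\rtimes_\ep\G).
\]
The functor $\Kt_*(\G;-)$ has long exact sequences, commutes with inductive limits, and vanishes on null algebras.
\end{Lem}

\begin{proof}
Let $P\to C(\G'^0)\to D$ be the triangle of Theorem~\ref{thm:quoted}(d) for $\G'$. Tensoring with a separable algebra $A$ preserves exact triangles, direct sums, proper algebras and $KK$-contractibility over open subgroupoids. Hence $P(A)=P\otimes A$ and $D(A)=D\otimes A$. The two crossed products agree for proper algebras, so they have the same $K$-theory on the localizing subcategory that these generate. This gives the exact sequence for separable $A$ and both values of $\ep$, together with the formula
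\begin{equation}\label{eq:top}
\Kt_*(\G';A)=K_*((P\otimes A)\rtimes_{\max}\G').
\end{equation}

For general $A$, take the limit over separable subalgebras $A'$. The map $D\otimes A'\to D\otimes A$ may have a kernel. This kernel is separable, so it is already killed in $D\otimes A''$ for some separable $A''\supseteq A'$. Therefore reduced crossed products also commute with this limit. Formula \eqref{eq:top} now holds for all $A$, and it gives the long exact sequences and continuity. Since $D\cong0$ over $\G'^0$, we have $K_*(D\otimes B)=0$ for every $C(\G'^0)$-algebra $B$. Taking $B=A_U$ with $U\subseteq\G^0$ clopen shows that $D\otimes A$ is null.

Finally, let $A$ be null and let $A_1\subseteq A$ be a separable $\G'$-subalgebra. The space $\G'^0$ has countably many clopen sets $U$, and each group $K_*((A_1)_U)$ is countable. So there is a separable $\G'$-subalgebra $A_2\supseteq A_1$ in which all these groups map to zero. Iterating and taking the closure of the union, we find a separable subalgebra $A'\supseteq A_1$ which is null over $\G'^0$. A compact open subgroupoid $\cH$ of the principal groupoid $\G'$ has a clopen transversal $U$, so $A'_{\cH^0}\rtimes\cH$ is Morita equivalent to $A'_U$. By Theorem~\ref{thm:quoted}(c), $\Kt_*(\G';A')=0$. Hence $\Kt_*(\G;A)=0$.
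\end{proof}

\subsection{The coarse Novikov conjecture at infinity}

Put $\Delta_R=\{(x,x'):d(x,x')\le R\}$. The \emph{coarse groupoid} is
\[
\G(X)=\bigcup_R\overline{\Delta_R}\subseteq\beta X\times\beta X,
\]
where each $\overline{\Delta_R}$ is compact and open. Its restriction to $\partial X=\beta X\setminus X$ is the \emph{boundary groupoid} $\G_\infty(X)$. Both are admissible, also when infinite distances are allowed. The metric extends to a locally constant proper function $|g|$ on $\G(X)$. The \emph{limit spaces} of $X$ are the fibres $\G_\infty(X)^x$ with the metric $|g^{-1}h|$.

Let $A_X=\ell^\infty(X,\K)$ and $A_\infty=A_X/C_0(X,\K)$. The algebraic crossed product of $A_X$ by $\G(X)$ is $\IC[X]$, and the assembly maps of $\G(X)$ with coefficients in $A_X$ are $\mu$ and $\mu_{\max}$; see \cite[Section 4]{STY}, and \cite{FW,Tu12} for the maximal case. The kernel of the quotient map $C^*(X)\to A_\infty\rtimes_{\mathrm r}\G_\infty(X)$ is $I$. The following reduction is known \cite{FW,DGWY,GLW}, and we include the short proof.

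\begin{Lem}\label{lem:reduction}
If $\mu_{\mathrm r}$ is injective for $\G_\infty(X)$ with coefficients in $A_\infty$, then the coarse Novikov conjecture holds for $X$.
\end{Lem}

\begin{proof}
Let $\xi\in\ker\mu$. Its image in $\Kt_*(\G_\infty(X);A_\infty)$ is zero, so $\xi$ comes from the group $\Kt_*(\G(X);C_0(X,\K))=K_*(\K)$. Thus $\xi$ is a multiple of the class of a point $o$.

If some $P_d(X)$ has an infinite component, it contains a proper ray, and the class of a point vanishes. Otherwise, let $\chi_R$ be the characteristic function of the finite vertex set of the component of $o$ in $P_R(X)$. It commutes with all operators of propagation at most $R$. Hence $T\mapsto(\chi_RT\chi_R)_R$ defines a $*$-homomorphism $C^*(X)\to\prod\K/\bigoplus\K$. It sends the index of a point to $(1,1,\dots)\in\prod\IZ/\bigoplus\IZ$, which has infinite order. In both cases $\xi=0$.
\end{proof}

\section{Acyclic groupoids}\label{sec:acyclic}

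In this section we introduce three vanishing properties, relate them to assembly, and verify them for FCE and LCE spaces. Compact spaces are always Hausdorff.

\begin{Def}
Let $\G$ be admissible and let $M$ be a compact $\G$-space. The pair $(\G,M)$ is \emph{$\ep$-acyclic} if $K_*(A\rtimes_\ep\G)=0$ for every $\G\ltimes M$-algebra $A$ that is null over $\G^0$. We say that $\G$ is \emph{$\ep$-acyclic} if this holds for $M=\G^0$. We say that $\G$ is \emph{weakly acyclic} if $(\G,M)$ is $\mathrm r$-acyclic for some $M$ whose fibres over $\G^0$ are non-empty and contractible.
\end{Def}

\begin{Pro}\label{pro:criteria}
Let $\G$ be admissible.
\begin{enumerate}
\item If $\G$ is $\ep$-acyclic, then $\mu_\ep$ is bijective for all coefficients.
\item If $\G$ is weakly acyclic, then $\mu_{\mathrm r}$ is injective for all coefficients.
\item If $M$ is a compact $\G$-space and $\G\ltimes M$ is a-T-menable, then $(\G,M)$ is $\ep$-acyclic for both values of $\ep$.
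\end{enumerate}
\end{Pro}

\begin{proof}
If $A$ is a $\G\ltimes M$-algebra, so is $D\otimes A$. By Lemma~\ref{lem:dirac}, $\ep$-acyclicity of $(\G,M)$ therefore makes $\mu_\ep$ bijective for all such $A$. This proves (1).

For (2), let $A$ be any $\G$-algebra and consider $\iota:A\to A\otimes C(M)$. Over $x\in\G^0$ this is the homotopy equivalence $A_x\to A_x\otimes C(M_x)$. So the mapping cone of $\iota$ is null, and $\iota$ induces an isomorphism on $\Kt_*$. The map $\mu_{\mathrm r}$ is bijective for $A\otimes C(M)$. By naturality it is injective for $A$.

For (3), let $\psi$ witness a-T-menability, and fix $\cS$ and $\G'$ as above. For $V\in\cS$, regard the restriction of $\psi$ to the arrows over $V$ as a function on $M$, extended by zero. These functions, the algebra $C(\G'^0)$, and their translates under $\cS$ generate a separable subalgebra $C(M')\subseteq C(M)$. Then $M'$ is a compact metrizable $\G'$-space, and $\psi$ descends to $\G'\ltimes M'$. The quotient map $\G\ltimes M\to\G'\ltimes M'$ is onto and is bijective on range fibres, so $\G'\ltimes M'$ is a-T-menable.

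A $\G\ltimes M$-algebra $A$ is the directed union of its separable $\G'\ltimes M'$-subalgebras. By Theorem~\ref{thm:quoted}(a) and (b), $\mu_\ep$ is bijective for $A$. If $A$ is null, the domain of $\mu_\ep$ is zero by Lemma~\ref{lem:dirac}.
\end{proof}

\begin{Lem}\label{lem:interior}
If $\G_\infty(X)$ is $\max$-acyclic for a space $X$, then so is $\G(X)$.
\end{Lem}

\begin{proof}
Let $A$ be a null $\G(X)$-algebra. The set $X$ is a single open orbit. The crossed product of the ideal of $A$ over $X$ is thus Morita equivalent to one fibre $A_x$, and has trivial $K$-theory. The quotient $A_{\partial X}$ is null, since its fibres are fibres of $A$. Now use exactness of the maximal crossed product.
\end{proof}

\begin{Pro}\label{pro:FCE}
If $X$ is FCE, then $\G_\infty(X)$ is $\mathrm r$-acyclic and $\G(X)$ is $\max$-acyclic.
\end{Pro}

\begin{proof}
Finn-Sell \cite{FS} proved that $\G_\infty(X)$ is a-T-menable. Apply Proposition~\ref{pro:criteria}(3) and Lemma~\ref{lem:interior}.
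\end{proof}

To treat LCE spaces we need a way to produce compact $\G$-spaces. Let $E$ be a $\sigma$-compact Hausdorff $\G$-space whose anchor map is a local homeomorphism. Let $F\to E$ be a proper equivariant map from a locally compact Hausdorff $\G$-space. Define $\operatorname{Sec}(F)$ to be the set of pairs $(x,\eta)$, where $x\in\G^0$ and $\eta$ is a section of $F$ over the countable set $E_x$.

Write $E$ as a countable disjoint union of compact open sets $E_i$, each mapped homeomorphically onto a clopen set $U_i\subseteq\G^0$. Then $\operatorname{Sec}(F)$ is the fibre product over $\G^0$ of the compact spaces $F|_{E_i}\sqcup(\G^0\setminus U_i)$, and so it is compact. In this topology, $(x_\lambda,\eta_\lambda)\to(x,\eta)$ if and only if $x_\lambda\to x$ and $\eta_\lambda(e_\lambda)\to\eta(e)$ whenever $e_\lambda\in E_{x_\lambda}$ converges to $e$. It follows that the action $(g\eta)(e)=g\cdot\eta(g^{-1}e)$ is continuous.

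\begin{Pro}\label{pro:LCE}
If $X$ is LCE, then $\G=\G_\infty(X)$ is weakly acyclic.
\end{Pro}

\begin{proof}
Let $\rho_\pm$ be the control functions. Put $E=\{(g,h)\in\G\times\G:r(g)=r(h)\}$ with the diagonal left action, and
\[
F=\{(g,h,t)\in E\times\IR:\rho_-(|g^{-1}h|)^2\le t\le\rho_+(|g^{-1}h|)^2\}.
\]
A point of $\operatorname{Sec}(F)$ over $x$ is a kernel $k$ on the limit space $\G^x$. Let $M$ consist of the kernels of conditionally negative type. Each defining condition is closed and involves finitely many values of $k$. Hence $M$ is a compact invariant subspace with convex fibres.

These fibres are non-empty. A finite subset of $\G^x$ is contained in finitely many compact open bisections. Since $|\cdot|$ is locally constant and $x$ is a limit of points of $X$, this subset is isometric to subsets of $X$ lying outside any prescribed finite set. It therefore has a map $f$ into Hilbert space with control $\rho_\pm$, and $\|f(g)-f(h)\|^2$ is a kernel of the required kind on it. By compactness of a product of closed intervals, there is such a kernel on all of $\G^x$.

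Define $\psi(g,k)=k(r(g),g)$ for $g\in\G$ and $k\in M_{r(g)}$. This function on $\G\ltimes M$ is continuous, and it is proper because $\psi(g,k)\ge\rho_-(|g|)^2$. For two arrows with range $k$ we have
\[
\psi\big((g,k)^{-1}(h,k)\big)=(g^{-1}k)(s(g),g^{-1}h)=k(g,h).
\]
So $\G\ltimes M$ is a-T-menable, and Proposition~\ref{pro:criteria}(3) applies.
\end{proof}

\section{The fibration theorem}\label{sec:fib}

Let $\pi:\G\to\Q$ be a continuous homomorphism of admissible groupoids, and put
\[
E=\{(x,q)\in\G^0\times\Q:\pi(x)=r(q)\}.
\]
The projection $E\to\G^0$ is a local homeomorphism. There are commuting actions
\[
g\cdot(s(g),q)=(r(g),\pi(g)q),\qquad(x,q)\cdot q'=(x,qq')
\]
of $\G$ and $\Q$ on $E$. The anchor of the second is $\sigma(x,q)=s(q)$. Let $\cH=\G\ltimes E$. Fix compact open sets $C_1\subseteq C_2\subseteq\cdots$ with union $\Q$, and set
\[
W_k=\{(x,q)\in E:q\in C_k\},\qquad\cH_k=\cH|_{W_k}.
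\]
The sets $W_k$ are compact and open, so the $\cH_k$ are admissible. We call them the \emph{fibre groupoids} of $\pi$. The aim of this section is the following theorem.

\begin{Thm}\label{thm:fib}
Each of the properties ``$\max$-acyclic'', ``$\mathrm r$-acyclic'' and ``weakly acyclic'' holds for $\G$ if it holds for $\Q$ and for all $\cH_k$.
\end{Thm}

For a $\G$-algebra $A$, let $\widetilde A$ be its pullback to $E$, and put $B=\widetilde A\rtimes_\ep\cH$. Since $\sigma$ is $\cH$-invariant, $B$ is a $C(\Q^0)$-algebra. Right translation by a compact open bisection $V\subseteq\Q$ identifies the restrictions of $(\cH,\widetilde A)$ to the clopen invariant sets $\sigma^{-1}(r(V))$ and $\sigma^{-1}(s(V))$. These identifications make $B$ a $\Q$-algebra.

\begin{Lem}\label{lem:morita}
The algebra $A\rtimes_\ep\G$ is a full corner of $B\rtimes_\ep\Q$.
\end{Lem}

\begin{proof}
Let $\cL=\G\ltimes E\rtimes\Q$ be the groupoid of the two commuting actions. Both $B\rtimes_\ep\Q$ and $\widetilde A\rtimes_\ep\cL$ are completions of the $*$-algebra of compactly supported sections of $\widetilde A$ over $\cL$.

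For $\ep=\max$, any representation of this $*$-algebra restricts to a representation of the sections over $\cH$. The restriction extends to $B$, and so the representation extends to $B\rtimes_{\max}\Q$. Thus the two completions agree. For $\ep=\mathrm r$, the composite of the faithful conditional expectations $B\rtimes_{\mathrm r}\Q\to B\to\widetilde A$ is faithful. This property characterizes the reduced norm of $\cL$, so again the completions agree.

The compact open set $\{(x,\pi(x)):x\in\G^0\}$ meets every $\cL$-orbit. The restriction of $(\cL,\widetilde A)$ to it is $(\G,A)$, which proves the lemma.
\end{proof}

\begin{Lem}\label{lem:coinduce}
Let $M_k$ be a compact $\cH_k$-space with non-empty contractible fibres. Then there are a compact $\G$-space $\widehat M_k$ with non-empty contractible fibres and a continuous $\cH_k$-equivariant map $\widehat M_k\times_{\G^0}W_k\to M_k$ over $W_k$.
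\end{Lem}

\begin{proof}
Consider the proper map $\G\times_{\G^0}M_k\to\G\times_{\G^0}W_k$. The fibre products are taken along $s$, and $\G$ acts on the first coordinate. A point of the associated space of sections over $x$ assigns an element $\eta(g,w)\in(M_k)_w$ to every $g\in\G^x$ and every $w\in W_k$ over $s(g)$. Let $\widehat M_k$ consist of those $\eta$ for which
\[
\eta(gh^{-1},hw)=h\cdot\eta(g,w)\qquad\text{whenever }h\in\G\text{ and }w,hw\in W_k .
\]
This subspace is invariant. It is closed because $W_k$ is open and $\G$ is \'etale.

The action $(g,w)\mapsto(gh^{-1},hw)$ of $\cH_k$ is free. So the fibre of $\widehat M_k$ over $x$ is a product of spaces $(M_k)_w$, one for each orbit, and it is contractible. The required map is $(\eta,w)\mapsto\eta(1,w)$. It is equivariant because $(h\eta)(1,hw)=\eta(h^{-1},hw)=h\cdot\eta(1,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
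Suppose first that $\Q$ and all $\cH_k$ are $\ep$-acyclic, and let $A$ be null. For a clopen set $U\subseteq\Q^0$, the algebra $B_U$ is the closure of the increasing union of its corners
\begin{equation}\label{eq:corners}
\widetilde A_{W_k\cap\sigma^{-1}(U)}\rtimes_\ep\cH_k,\qquad k=1,2,\dots.
\end{equation}
Every fibre of the coefficient algebra in \eqref{eq:corners} is zero or a fibre of $A$. So this $\cH_k$-algebra is null, and the corners have trivial $K$-theory. Thus $K_*(B_U)=0$ for all $U$, which means that $B$ is null. Since $\Q$ is $\ep$-acyclic, Lemma~\ref{lem:morita} gives
\[
K_*(A\rtimes_\ep\G)=K_*(B\rtimes_\ep\Q)=0.
\]

Now suppose that $\Q$ and the $\cH_k$ are weakly acyclic, with spaces $M_\Q$ and $M_k$. Let $M$ be the fibre product over $\G^0$ of $\pi^*M_\Q$ and all the spaces $\widehat M_k$. It is a compact $\G$-space with non-empty contractible fibres. Let $A$ be a $\G\ltimes M$-algebra that is null over $\G^0$, and take $\ep=\mathrm r$.

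By Lemma~\ref{lem:coinduce}, the coefficient algebra in \eqref{eq:corners} is an $\cH_k\ltimes M_k$-algebra. So $B$ is null as before. The map
\[
M\times_{\G^0}E\to M_\Q,\qquad(m,(x,q))\mapsto q^{-1}m_\Q,
\]
where $m_\Q$ is the $M_\Q$-coordinate of $m$, is $\G$-invariant and $\Q$-equivariant. It makes $B$ a $\Q\ltimes M_\Q$-algebra. Hence $K_*(B\rtimes_{\mathrm r}\Q)=0$, and Lemma~\ref{lem:morita} completes the proof.
\end{proof}

\begin{Rem}
The reduced crossed product is never restricted to a closed set of units in this proof. Only corners and increasing unions occur. This is why no exactness assumption is needed.
\end{Rem}

We now return to metric spaces.

\begin{Cor}\label{cor:fib}
Let $X$ have a coarse fibration with base $Y$ and model fibres $(Z_S)$.
\begin{enumerate}
\item If $\G(Y)$ and all $\G(Z_S)$ are $\max$-acyclic, then so is $\G(X)$.
\item Suppose that the fibration is proper. If $\G_\infty(Y)$ and all $\G_\infty(Z_S)$ are $\mathrm r$-acyclic, or if they are all weakly acyclic, then the same holds for $\G_\infty(X)$.
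\end{enumerate}
\end{Cor}

\begin{proof}
A bornologous map $p:X\to Y$ extends to a continuous homomorphism $\pi:\G(X)\to\G(Y)$. Take $C_S=\overline{\Delta_S}\subseteq\G(Y)$. We claim that $\cH_S=\G(X_S)$.

Partition $\Delta_S$ into finitely many graphs of partial bijections, and let $Y_i\subseteq Y$ be their projections to the first coordinate. Then $X_S=\bigsqcup_ip^{-1}(Y_i)$ and $W_S=\bigsqcup_i\overline{p^{-1}(Y_i)}=\beta X_S$. The arrows of $\cH_S$ with $|g|\le R$ form a compact open set. Those among them that lie over $X$ are dense in it, and they are exactly the pairs $((x,y),(x',y))$ in $X_S$ with $d(x,x')\le R$. This proves the claim.

If $p$ is finite-to-one, then $\pi$ maps $\G_\infty(X)$ into $\G_\infty(Y)$. The part of $\beta X_S$ over $\partial X$ is $\partial X_S$, so the fibre groupoids of the restricted homomorphism are the groupoids $\G_\infty(X_S)$.

The same description applies to $f_S:X_S\to Z_S$. Its fibre groupoids are the coarse groupoids, or the boundary groupoids, of the spaces $\bigsqcup_{z\in Z_S}f_S^{-1}(B(z,R))$. By the common lower control function, the finite distances in each of these spaces are bounded. So these groupoids are compact, and they are a-T-menable with $\psi=0$. By Proposition~\ref{pro:criteria}(3) they have all three properties. Now apply Theorem~\ref{thm:fib}, first to each $f_S$ and then to $p$.
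\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By Proposition~\ref{pro:FCE} and Corollary~\ref{cor:fib}(1), the class of spaces $X$ for which $\G(X)$ is $\max$-acyclic contains all poly-FCE spaces. Apply Proposition~\ref{pro:criteria}(1) with coefficients in $A_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nov}]
By Proposition~\ref{pro:LCE} and Corollary~\ref{cor:fib}(2), the boundary groupoid of a properly poly-LCE space is weakly acyclic. Apply Proposition~\ref{pro:criteria}(2) and Lemma~\ref{lem:reduction}. The assertion about groups follows from Example~\ref{ex:groups}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
By Example~\ref{ex:groups}, $G$ is properly poly-FCE. We prove the theorem for every properly poly-FCE space $X$. By the two preceding proofs, $\mu_{\max}$ is bijective and $\mu$ is injective. Let $J$ be the kernel of $\lambda:C^*_{\max}(X)\to C^*(X)$. Then $\lambda_*$ is injective, and
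\[
\operatorname{coker}\mu=\operatorname{coker}\lambda_*\cong K_{*+1}(J).
\]

The groupoid $\G_\infty(X)$ is $\max$-acyclic because $\G(X)$ is. It is $\mathrm r$-acyclic by Proposition~\ref{pro:FCE} and Corollary~\ref{cor:fib}(2). So both of its assembly maps are bijective, and the quotient map
\[
C^*_{\max}(X)/\K=A_\infty\rtimes_{\max}\G_\infty(X)\longrightarrow A_\infty\rtimes_{\mathrm r}\G_\infty(X)=C^*(X)/I
\]
is an isomorphism on $K$-theory. Its kernel $J_\infty$ therefore has trivial $K$-theory. Since $J\cap\K=0$, there is an exact sequence $0\to J\to J_\infty\to I/\K\to0$. Hence $K_{*+1}(J)\cong K_*(I/\K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Write each $G_n$ as a quotient of a fixed free group $F_m$, using its generating set. The limit groups are
\[
\Gamma_\omega=F_m/\{w:w=1\text{ in }G_n\text{ for $\omega$-almost all }n\},\qquad\omega\in\partial\IN.
\]
Let $\G=\G_\infty(G)$. The index map $G\to\IN$ induces a $\G$-invariant map $\nu:\partial G\to\partial\IN$. Put $\Omega_\omega=\nu^{-1}(\omega)$.

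Up to finitely many pairs, $\Delta_R$ is the union of the graphs of the right multiplications by words of length at most $R$. A word that is trivial in $\Gamma_\omega$ acts trivially on $\Omega_\omega$. Any other word acts without fixed points on $\omega$-almost every $G_n$, and hence without fixed points on $\Omega_\omega$. Thus $\Gamma_\omega$ acts freely on $\Omega_\omega$, and $\G|_{\Omega_\omega}=\Gamma_\omega\ltimes\Omega_\omega$.

For a $\G$-algebra $A$, let $A_\omega$ be its quotient over $\Omega_\omega$. It is the inductive limit of the algebras $A_{\nu^{-1}(U)}$, where $U$ runs through the clopen neighbourhoods of $\omega$. By Theorem~\ref{thm:quoted}(b), the assembly maps of $\G$ and of $\Gamma_\omega$ with coefficients in $A_\omega$ agree.

(1) Let $A$ be null. Then $A_\omega$ is null, so the hypothesis and Lemma~\ref{lem:dirac} give
\[
K_*(A_\omega\rtimes_{\max}\G)\cong\Kt_*(\G;A_\omega)=0.
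\]
The algebras $A_\omega\rtimes_{\max}\G$ are the fibres of the $C(\partial\IN)$-algebra $A\rtimes_{\max}\G$. Consequently $K_*(A\rtimes_{\max}\G)=0$. Thus $\G$ is $\max$-acyclic, and we conclude by Lemma~\ref{lem:interior} and Proposition~\ref{pro:criteria}(1).

(2) Let $\xi\in\Kt_*(\G;A)$ lie in the kernel of $\mu_{\mathrm r}$. By naturality and the hypothesis, its image in $\Kt_*(\G;A_\omega)$ is zero for every $\omega$. By continuity of $\Kt_*$, it vanishes over a clopen neighbourhood of each $\omega$. So it vanishes over each member of a finite clopen partition of $\partial\IN$, and $\xi=0$. Now apply Lemma~\ref{lem:reduction}.
\end{proof}

\begin{Rem}\label{rem:open}
The hypothesis of Theorem~\ref{thm:limit}(2) holds for coarsely embeddable groups \cite{STY} and for extensions of two such groups \cite{Deng}. A sequence of finite groups that violates the coarse Novikov conjecture would therefore have a limit group outside both classes. We do not know whether such a sequence exists. The example in the next section cannot be made homogeneous in a straightforward way, since each of its limit spaces is coarsely embeddable.
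\end{Rem}

\section{A counterexample for general coarse fibrations}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. As in \cite{OAIa}, we place expanders over the vertices of a surface, detect a boundary class by a winding number, and kill its index by averaging over the expanders. The fibres used there are congruence quotients of $\SL_3(\IZ)$. We need instead that the whole graph looks like a tree wherever the fibres are large.

\subsection{The graphs}

The following lemma uses a switching argument of Erd\H os and Sachs \cite{ES}.

\begin{Lem}\label{lem:matching}
Let $U,V$ be disjoint sets of $m$ vertices in a graph, with no edge between them. Suppose that all degrees remain at most $\delta\ge2$ when a matching between $U$ and $V$ is added. If $m>3\delta^{g+1}$, then one can add a perfect matching between $U$ and $V$ none of whose edges lies on a cycle of length at most $g$.
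\end{Lem}

\begin{proof}
Take a matching of maximal size with no edge on such a short cycle, and measure distances in the enlarged graph. Balls of radius $g$ have at most $b=\delta^{g+1}$ vertices. Suppose that $u\in U$ and $v\in V$ are unmatched. By maximality, every unmatched vertex of $V$ is within distance $g$ of $u$. So the matching has at least $m-b>2b$ edges. One of them, say $u'v'$ with $u'\in U$, has both ends at distance more than $g$ from $\{u,v\}$.

Replace $u'v'$ by $uv'$ and $u'v$. Suppose that a short cycle contains a new edge. Deleting the new edges from it leaves one or two paths of length less than $g$, none of which joins $\{u,v\}$ to $\{u',v'\}$. So the cycle contains both new edges, and one of the paths joins $u'$ to $v'$. This path and the edge $u'v'$ formed a short cycle before the switch, which is impossible. We have found a larger matching with no edge on a short cycle, a contradiction.
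\end{proof}

Let $L_0$ be the trivial group. For $j\ge1$, let $L_j$ be the Cayley graph of $\SL_2(\IZ/3^j)$ with respect to
\[
\begin{pmatrix}1&\pm2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\pm2&1\end{pmatrix}.
\]
These matrices generate a free subgroup of finite index in $\SL_2(\IZ)$. Hence the girth of $L_j$ tends to infinity, and the $L_j$ have a uniform spectral gap by Selberg's theorem \cite{Lub}. Each ratio $|L_{j+1}|/|L_j|$ is $24$ or $27$.

For $n\ge4$, let $Y_n$ be the cylindrical grid $\{-n^2,\dots,n^2\}\times\IZ/n$. Define the \emph{height}
\[
h(s,t)=n-\lceil|s|/n\rceil .
\]
It changes by at most one along an edge. It equals $n$ on the circle $s=0$, and it vanishes on both boundary circles.

The graph $X_n$ has one \emph{block} $F_y$, a copy of $L_{h(y)}$, for each $y\in Y_n$. For each edge $yy'$ of $Y_n$, ordered so that $h(y)\ge h(y')$, divide $F_y$ into parts of size $|F_{y'}|$ and join each part to $F_{y'}$ by a perfect matching. All degrees are at most $\delta=4+4\cdot27$. We add the matchings one at a time. If $h(y')=j$, we use Lemma~\ref{lem:matching} with the largest integer $g_j\ge0$ such that $3\delta^{g_j+1}<|L_j|$. If there is no such integer, we put $g_j=0$ and use any matching. Note that $g_j\to\infty$.

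Let $X=\bigsqcup X_n$ and $Y=\bigsqcup Y_n$ be coarse disjoint unions, and let $p:X\to Y$ send $F_y$ to $y$. The height of a vertex of $X$ is that of its image.

\begin{Lem}\label{lem:girth}
For every $R$ there is $j(R)$ such that no cycle of length at most $R$ in any $X_n$ contains a vertex of height at least $j(R)$.
\end{Lem}

\begin{proof}
Suppose that such a cycle contains a vertex of height $j$. Then all its vertices have height at least $j-R$. If the cycle lies in one block, then $R$ is at least the girth of $L_j$. Otherwise, consider the last matching added that contributes an edge to it. The whole cycle was present at that stage, so $R>g_i$ for some $i\ge j-R$. Both cases are impossible for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\textup{(1)} and \textup{(2)}]
The cylinders $Y_n$ have uniformly bi-Lipschitz embeddings into $\IR^3$, so $Y$ is coarsely embeddable. Every vertex of a block has a neighbour in each adjacent block. Hence $F_y$ is $S$-dense in $p^{-1}(B(y,S))$, except for the finitely many $y$ whose ball meets two cylinders. These exceptional preimages are finite.

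For $y\in Y_n$ of height $j$, let $Z_y$ be the subgraph of $X_n$ induced on the vertices within distance $j/2$ of $F_y$. It is connected and its size is bounded in terms of $j$. By Lemma~\ref{lem:girth}, its girth tends to infinity with $j$, uniformly in $y$. Let $Z$ be the coarse disjoint union of these graphs, taking one from each isomorphism class for each $j$. There are finitely many for each $j$, so the girths in $Z$ tend to infinity and $Z$ is FCE.

Give $F_y$ the metric of $X$. The inclusion $F_y\to Z_y$ does not decrease distances. Two points of $F_y$ at distance $R$ have the same distance in $Z_y$ if $j\ge2R$, and have distance at most $|L_{2R}|$ in $Z_y$ otherwise. So the fibres embed uniformly into $Z$. This proves (1).

A limit space of $X$ is a pointed limit of the graphs $X_n$ along an ultrafilter. If the heights of the base points tend to infinity, it is a tree by Lemma~\ref{lem:girth}. If they are bounded, then the heights are bounded on the whole limit space, because the bands of constant height have width tending to infinity. The blocks then have bounded diameter, and $p$ induces a quasi-isometry onto the plane or a half-plane. This proves (2).
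\end{proof}

\subsection{A class in the kernel of assembly}

Let $C=\bigsqcup_{n\ge4}\IZ/n$ be a coarse disjoint union of cycles, with components more than one apart. The fundamental classes of the circles define a class
\[
c\in K_1(P_1(C))=\prod_nK_1(S^1).
\]
Let $i_\pm:C\to Y$ be the inclusions $t\mapsto(\pm n^2,t)$ of the boundary circles. The blocks over these circles are single points, so $i_\pm$ lift uniquely to coarse maps $e_\pm:C\to X$. Put
\[
\xi=(e_+)_*c-(e_-)_*c\in KX_1(X).
\]

\begin{Lem}\label{lem:infinite}
The class $\xi$ has infinite order.
\end{Lem}

\begin{proof}
Fix $d\ge1$. Choose $n>\max\{3d,j(3d)\}$ so large that $P_d(X_n)$ is clopen in $P_d(X)$. Define an antisymmetric function $\theta$ on the oriented edges of $X_n$ as follows. It is $1$ on the edges lying over $(s,n-1)\to(s,0)$ with $s>0$, it is $-1$ on their reverses, and it is $0$ elsewhere.

A cycle of length at most $3d$ avoids height $n$, so it lies over $s>0$ or over $s<0$. In the first case the sum of $\theta$ along it is its winding number around $\IZ/n$, which is zero since $3d<n$. In the second case $\theta$ vanishes on it. Hence $\theta$ sums to zero along all closed paths of length at most $3d$.

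Summing $\theta$ along paths of length at most $d$ therefore defines an integral simplicial $1$-cocycle on $P_d(X_n)$. It is represented by a map $u:P_d(X_n)\to S^1$, which has degree one on $e_+(\IZ/n)$ and degree zero on $e_-(\IZ/n)$. The index pairing of $u$ with the representative of $\xi$ at scale $d$ is thus $\pm1$. So no non-zero multiple of $\xi$ vanishes at any scale.
\end{proof}

Let $v_y$ be the normalized characteristic function of $F_y$, and define an isometry
\[
V:\ell^2(Y)\otimes\ell^2(\IN)\to\ell^2(X)\otimes\ell^2(\IN),\qquad\delta_y\otimes\zeta\mapsto v_y\otimes\zeta .
\]
The next lemma is an instance of the transfer criterion of \cite[Section 5]{OAIa}. We repeat its proof in our setting.

\begin{Lem}\label{lem:transfer}
Conjugation by $V$ maps $C^*(Y)$ into $C^*(X)$.
\end{Lem}

\begin{proof}
The direct sum of the Laplacians of the blocks has propagation at most one, and zero is isolated in its spectrum. Its kernel projection $P=VV^*$ is therefore a norm limit of finite propagation operators, and so it is a multiplier of $C^*(X)$.

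Suppose that $y,y'$ are adjacent, and let $m\ge1$ be the ratio of the sizes of their blocks. The adjacency operator $\ell^2(F_y)\to\ell^2(F_{y'})$ has norm $\sqrt m$ and sends $v_y$ to $\sqrt m\,v_{y'}$. Normalize these operators and compose them along geodesics. For $y,y'$ in the same cylinder, this gives a contraction $O_{y'y}$ of propagation at most $d(y,y')$ with $O_{y'y}v_y=v_{y'}$. For $y,y'$ in different cylinders, let $O_{y'y}$ be the rank one partial isometry sending $v_y$ to $v_{y'}$. Only finitely many pairs of the second kind lie within a given distance.

For $T\in\IC[Y]$, the operator $\widetilde T=\sum_{y,y'}O_{y'y}\otimes T(y',y)$ is bounded, because $Y$ has bounded geometry. It belongs to $\IC[X]$, and $VTV^*=P\widetilde TP\in C^*(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\textup{(3)}]
By part (1), $p$ is a coarse fibration with FCE base and with model fibre $Z$. So $\mu_{\max}$ is bijective by Theorem~\ref{thm:max}.

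Each square of the grid spans a simplex of $P_2(Y)$. Hence $i_+$ and $i_-$ are properly homotopic as maps $P_1(C)\to P_2(Y)$, and $(i_+)_*c=(i_-)_*c$ in $KX_1(Y)$. The composite of $V$ with the standard isometry covering $i_\pm$ is the standard isometry covering $e_\pm$. By Lemma~\ref{lem:transfer} and naturality of assembly,
\[
\mu(\xi)=(\operatorname{Ad}V)_*\,\mu\big((i_+)_*c-(i_-)_*c\big)=0 .
\]
Together with Lemma~\ref{lem:infinite}, this completes the proof.
\end{proof}

\begin{Rem}
This fibration is not proper, because a component of $Z$ can be the model for infinitely many fibres. Fibres of every fixed height recur at infinity, and their averaging projections survive in the reduced algebra of the boundary groupoid. For extensions of finite groups, each $N_n$ is the model for only finitely many fibres.
\end{Rem}

\end{document}
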